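\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf The regular representation and the converse of\\
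Frenkel-Zhu's fusion rule theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Frenkel and Zhu's fusion rule theorem holds for two irreducible modules that are generalized Verma modules. For a simple self-contragredient vertex operator algebra, this hypothesis is shown to be necessary when the two modules and their contragredients are $C_1$-cofinite. An example shows that cofiniteness cannot be omitted. In the $C_2$-cofinite case, an exact criterion is given for the theorem to hold for all irreducible triples, and a corrected formula with no Verma hypothesis computes the Grothendieck ring. Two questions of Li on induced modules are answered.
\end{abstract}

\section{Introduction}

Frenkel and Zhu [FZ] attached to each module $W$ for a vertex operator algebra $V$ a bimodule $A(W)$ for Zhu's algebra $A(V)$, in order to compute fusion rules. Let $W_1$ and $W_2$ be irreducible $V$-modules with lowest weight subspaces $U_1$ and $U_2$. Restricting intertwining operators to these subspaces gives an injective map
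\begin{equation}\label{FZ}
\cV^{W'}_{W_1W_2}\longrightarrow \Hom_{A(V)\otimes A(V)}(U_1\otimes U_2,A(W)^*),
\end{equation}
whose target can also be written $\Hom_{A(V)}(A(W)\otimes_{A(V)}U_1,U_2^*)$. The fusion rule theorem is the assertion that (\ref{FZ}) is bijective. Li [Li3] found a counterexample and supplied a sufficient hypothesis: the generalized Verma modules $F(U_1)$ and $F(U_2)$ should be irreducible. In [Li5] he derived the theorem in this form from the regular representation $\cD_{P(-1)}(W)$, by identifying its vacuum space with $A(W)^*$.

The theorem has since been extended to logarithmic intertwining operators and higher level algebras ([HY], [H2]), and reproved and varied by means of correlation functions ([Liu1-2]). Those of these results that use only finitely many levels of a module assume that the module is universal over these levels. The descriptions that need no such assumption, by the algebra $A^\infty(V)$ [H2] or by a representing module ([Li4], [GY]), use the whole of $W_1$ and $W_2$. We know of no general necessary condition for (\ref{FZ}) to be bijective.

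Group theory suggests what to expect. Tensoring with a nonzero finite-dimensional representation $X$ loses no information, because $X^*\otimes X$ maps onto the trivial representation. So a nonzero submodule of $F(U_1)$ should still be visible after fusion with $W_2$. This argument needs an associative tensor product. But $F(U_1)$ need not be $C_1$-cofinite even when $W_1$ is, as the Virasoro algebra shows, so the usual tensor categories do not contain it.

Our main purpose is to turn Li's sufficient condition into a necessary and sufficient one. Let $V$ be simple and self-contragredient, and let $W_1$, $W_2$ and their contragredients be $C_1$-cofinite. We prove (Theorem \ref{tmain}, Corollary \ref{cmain}) that {\em (\ref{FZ}) is bijective for every lower bounded, possibly logarithmic, module $W$ if and only if $F(U_1)$ and $F(U_2)$ are irreducible.} No finiteness condition is placed on $V$, and the proof is algebraic. One would like to have this converse for all irreducible $W_1$ and $W_2$. We show that it is then false (Theorem \ref{texample}), because the tensor product of two irreducible modules for a simple vertex operator algebra can vanish.

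In [FZ] the module $W$ was also irreducible. We determine when this original statement is true for a $C_2$-cofinite $V$ of CFT type with $L(1)V_{(1)}=0$, not necessarily simple (Theorem \ref{tirr}). The criterion is Li's hypothesis if $V$ is simple, and is strictly weaker in general. For simple $V$ in this class we also obtain a formula that needs no Verma hypothesis (Theorem \ref{tformula}):
$$[L_i\boxtimes L_j:L_k]=\sum_{a,b}\bar d_{ia}\bar d_{jb}\,
\dim\Hom_{A(V)\otimes A(V)}(U_a\otimes U_b,A(P_k)^*).$$
Here the $L_i$ are the irreducible modules, $U_i$ is the lowest weight subspace of $L_i$, $P_k$ is the projective cover of $L_k'$, and $\bar d$ is the inverse of the matrix $([F(U_i):L_a])$. For rational $V$ this is Frenkel and Zhu's formula. These two results rest on McRae's rigidity theorem [Mc2], and the first also on a theorem of Gainutdinov and Runkel [GR].

Li asked in [Li5, Remark 3.16] whether his induced module $\Ind U$ is irreducible for irreducible $U$, and whether it has a canonical characterization. We answer both questions by showing that $\Ind U\cong L(U)$ (Theorem \ref{tind}). The argument is short and may be known to experts.

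Several of our tools come from earlier work. The space $\cH$ of Section 2 is Huang and Lepowsky's space of compatible functionals (see [HLZ]), and its treatment by regular representations follows [Li6]. The reduction modulo $C_1$ in Lemma \ref{llattice} is the method of [N], [H1] and [Mi2]. The pairing of a module with its contragredient was used to study exactness of fusion in [Mi1]. Our example is modelled on the vanishing fusion products of admissible $\widehat{sl}_2$-modules [DLM], where the conformal grading is fractional.

Section 2 recalls the regular representation and constructs the weak module $\cH$. Section 3 restates the fusion rule theorem and identifies $\Ind U$. Section 4 proves the converse, Section 5 treats $C_2$-cofinite algebras, and Section 6 gives the example.

\section{Weak modules $\cD_{P(z)}(W)$ and $\cH(M_1,M_2)$}

In this section we recall the regular representation and use it to make a space of functionals on $M_1\otimes M_2$ into a weak module.

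We follow the notation of [FHL] and [Li5]. Vectors are homogeneous whenever their weights appear. A weak module $W$ is {\em lower bounded} if it is the direct sum of the generalized eigenspaces $W_{[h]}$ of $L(0)$ and, for each $h$, $W_{[h-n]}=0$ for all large integers $n$. It is {\em grading restricted} if moreover every $W_{[h]}$ is finite-dimensional. Put
$$Y^o(v,x)=Y(e^{xL(1)}(-x^{-2})^{L(0)}v,x^{-1}),$$
so that $(Y^o)^o=Y$. For lower bounded $W$, the transpose of $Y^o$ makes $W'=\bigoplus_h W_{[h]}^*$ a weak module. We say that $V$ is of {\em CFT type} if $V_{(0)}=\C\vac$ and $V_{(n)}=0$ for $n<0$.

The mode $v_n$ has {\em degree} $\wt v-n-1$. Let $\Omega_N(W)$ be the subspace killed by all modes of degree less than $-N$, and let $\Omega=\Omega_0$. On a given vector, a product of two modes is a linear combination of single modes of the same total degree [Li5, Lemma 3.12]. Hence a mode of degree $r$ maps $\Omega_N$ into $\Omega_{N+r}$, and the submodule generated by a set $S$ is spanned by the $v_nw$ with $w\in S$.

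For a rational function $g(t)$, let $\deg g$ be the order of its pole at infinity. For a point $a$ put
$$v[g]_a=\Res_x\, g(a+x)Y(v,x),$$
where $g(a+x)$ is expanded at $x=0$. Fix $z\in\C^\times$ and let $\cA=\C[t,t^{-1},(t-z)^{-1}]$. On a weak $V\otimes V$-module we write
$$v[g]=v[g]_z\otimes 1+1\otimes v[g]_0\qquad(g\in\cA).$$

For a weak module $W$, the space $\cD_{P(z)}(W)$ consists of the $\alpha\in W^*$ such that, for each $v$, $(x-z)^k\alpha Y^o(v,x)\in W^*((x))$ for some $k$. The series $Y^R(v,x)\alpha$ and $Y^L(v,x)\alpha$ in $W^*((x))$ are determined by
\begin{equation}\label{LR}
\begin{split}
(x-z)^kY^R(v,x)\alpha&=(x-z)^k\alpha Y^o(v,x),\\
(x+z)^kY^L(v,x)\alpha&=(x+z)^k\alpha Y^o(v,x+z)
\end{split}
\end{equation}
for large $k$. Replacing $W^*$ by $\Hom(W,U)$ defines $\cD_{P(z)}(W,U)$.

\begin{thm}\label{treg}
{\rm ([Li4]; [Li5, Theorem 2.17, Corollary 2.18])}
The map $Y^L\otimes Y^R$ makes $\cD_{P(z)}(W,U)$ a weak $V\otimes V$-module. If $g\in\cA$ has the expansion $\sum_nc_nt^n$ at infinity, then
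\begin{equation}\label{ward}
v[g]\alpha=\sum_nc_n\Res_x x^n\alpha Y^o(v,x).
\end{equation}
\end{thm}

Set
$$\cI(W;M_1,M_2)=\Hom_{V\otimes V}(M_1\otimes M_2,\cD_{P(z)}(W)).$$
Its elements are the $P(z)$-intertwining maps [Li4]. For grading restricted modules it is naturally isomorphic to the space $\cV^{W'}_{M_1M_2}$ of logarithmic intertwining operators [HLZ, Proposition 4.8]. For general $W$ we take $\cI(W;W_1,W_2)$, with $z=-1$, as the source of (\ref{FZ}).

\begin{de}
{\em For weak modules $M_1$ and $M_2$, let $\cH=\cH(M_1,M_2)$ consist of the $\lambda\in(M_1\otimes M_2)^*$ such that for each $v$ there is a $k$ with $\lambda\, v[g]=0$ for all $g\in\cA$ of degree at most $-k$.}
\end{de}

\begin{prop}\label{pH}
The space $\cH$ is a weak $V$-module with
\begin{equation}\label{YH}
Y^o(v,x)\lambda=\sum_{n\in\Z}\lambda\, v[t^n]\,x^{-n-1}.
\end{equation}
A functional $\lambda$ lies in $\Omega_N(\cH)$ if and only if
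\begin{equation}\label{OmH}
\lambda\, v[g]=0\quad\mbox{whenever }\deg g<\wt v-1-N.
\end{equation}
For each submodule $W$ of $\cH$, the evaluation map $M_1\otimes M_2\to W^*$ belongs to $\cI(W;M_1,M_2)$.
\end{prop}

\pf The commutator formula gives the finite sum
$$[u[f],v[g]]=\sum_{i\ge0}\frac1{i!}(u_iv)[f^{(i)}g],$$
so $\cH$ is stable under $\lambda\mapsto\lambda\, u[f]$. Thus (\ref{YH}) lies in $\cH((x^{-1}))$, and $Y=(Y^o)^o$ takes values in $\cH((x))$. If $g=\sum c_nt^n$ at infinity, then by the definition of $\cH$,
\begin{equation}\label{cont}
\lambda\, v[g]=\sum_nc_n\lambda\, v[t^n].
\end{equation}

Let $m_1\in M_1$ and $m_2\in M_2$. For large $k$, depending only on $v$ and $m_1$, we have $v[t^n(t-z)^k]_zm_1=0$ for all $n$. Therefore
\begin{equation}\label{at0}
(x-z)^k(Y^o(v,x)\lambda)(m_1\otimes m_2)=(x-z)^k\lambda(m_1\otimes Y(v,x)m_2).
\end{equation}
Write $\lambda_{m_1}=\lambda(m_1\otimes\cdot)\in M_2^*$. Applying the operation $o$ to (\ref{at0}) gives, for large $k$,
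$$(x-z^{-1})^k(Y(v,x)\lambda)_{m_1}=(x-z^{-1})^k\lambda_{m_1}Y^o(v,x).$$
So $\lambda\mapsto\lambda_{m_1}$ maps $\cH$ into $\cD_{P(z^{-1})}(M_2)$ and carries $Y$ to $Y^R$. These maps separate the points of $\cH$. Hence $Y$ inherits the vacuum property and the Jacobi identity from $Y^R$.

The operator $\lambda\mapsto\lambda\, v[t^n]$ has degree $n+1-\wt v$. In each degree the modes of $Y$ and of $Y^o$ span the same space. With (\ref{cont}), this gives (\ref{OmH}).

By (\ref{cont}), $Y^o(v,x+z)\lambda=\sum_n\lambda\, v[(t-z)^n]x^{-n-1}$. Since $v[(t-z)^nt^k]_0m_2=0$ for large $k$, we get
\begin{equation}\label{atz}
(x+z)^k(Y^o(v,x+z)\lambda)(m_1\otimes m_2)=(x+z)^k\lambda(Y(v,x)m_1\otimes m_2).
\end{equation}
Comparing (\ref{at0}) and (\ref{atz}) with (\ref{LR}) proves the last assertion. \epf

\begin{lem}\label{lbounded}
Let $E$ be a weak module with $\dim\Omega(E)<\infty$. Then the submodule $W$ generated by $\Omega_N(E)$ is lower bounded. It is grading restricted if $V$ is of CFT type and strongly finitely generated.
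\end{lem}

\pf We show by induction that a nonzero polynomial in $L(0)$ kills $\Omega_N(E)$. This is clear for $N=0$. Suppose that $f(L(0))$ kills $\Omega_{N-1}(E)$, and let $w\in\Omega_N(E)$. A mode $v_n$ of degree $-r$ satisfies $v_nf(L(0)-r)=f(L(0))v_n$. So $\prod_{r=1}^Nf(L(0)-r)w$ lies in $\Omega(E)$ and is killed by $f(L(0))$. This completes the induction. As $W$ is spanned by the images of $\Omega_N(E)$ under modes of degree at least $-N$, it is lower bounded.

Now let $V$ be of CFT type with finitely many strong generators. A vector killed by their modes of negative degree lies in $\Omega(E)$, by the usual induction on weight. Only finitely many of these modes are nonzero on $\Omega_n(E)$, so $\Omega_n(E)/\Omega(E)$ embeds in a finite sum of copies of $\Omega_{n-1}(E)$. Thus every $\Omega_n(E)$ is finite-dimensional. Each $W_{[h]}$ lies in one of them. \epf

\section{Zhu's algebra and the modules $F(U)$, $L(U)$ and $\Ind U$}

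Here we restate the fusion rule theorem as a factorization property, and then identify the induced module. We take $z=-1$ and write $\theta$ for the anti-involution of $A(V)$.

\begin{thm}\label{tLi}
{\rm [Li5, Theorem 3.9]} For every weak module $W$ and vector space $U$,
$$\Omega(\cD_{P(-1)}(W,U))=\Hom(A(W),U),$$
and $A(V)\otimes A(V)$ acts by $((a_1\otimes a_2)f)(w)=f(\theta(a_2)wa_1)$.
\end{thm}

For an $A(V)$-module $U$, the generalized Verma module $F(U)=\bigoplus_{n\in\N}F(U)(n)$ is generated by $F(U)(0)=U$ and satisfies $\Hom_V(F(U),E)=\Hom_{A(V)}(U,\Omega(E))$. Let $R(U)$ be its largest graded submodule meeting $U$ trivially, and put $L(U)=F(U)/R(U)$. By Theorem \ref{tLi} and [Li5, Lemma 4.8], restriction gives
\begin{equation}\label{verma}
\cI(W;F(U_1),F(U_2))\cong\Hom_{A(V)\otimes A(V)}(U_1\otimes U_2,A(W)^*).
\end{equation}
Thus we have:

\begin{lem}\label{lcrit}
The map (\ref{FZ}) is bijective if and only if every element of $\cI(W;F(U_1),F(U_2))$ factors through $W_1\otimes W_2$.
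\end{lem}

In [Li5], $\Ind U$ is defined as the submodule of $(\cD_{P(-1)}(V,U),Y^L)$ generated by $U=\Hom_{A(V)}(A(V),U)$.

\begin{thm}\label{tind}
For every $A(V)$-module $U$ we have $\Omega(\Ind U)=U$ and $\Ind U\cong L(U)$. In particular, $\Ind U$ is irreducible if $U$ is.
\end{thm}

\pf Let $E$ be the vacuum space of $\cD_{P(-1)}(V,U)$ for $Y^R$. The algebra $A(V)$ acts on $E$ through the degree zero modes $o^R(a)$ of $Y^R$, and also by composition, $f\mapsto a\circ f$. Both actions commute with $Y^L$. So
$$C=\{f\in E\mid o^R(\theta(a))f=a\circ f\mbox{ for all }a\in A(V)\}$$
is a submodule for $Y^L$. By Theorem \ref{tLi}, $\Omega(C)=\Hom_{A(V)}(A(V),U)=U$. Hence $\Ind U\subset C$ and $\Omega(\Ind U)=U$.

The operator $f\mapsto L^L(0)f-[\omega]\circ f$ vanishes on $U$, because $[\omega]$ is central. Its eigenspaces give an $\N$-grading of $\Ind U$ for which the surjection $\phi:F(U)\to\Ind U$ is graded. So $\ker\phi\subset R(U)$. Suppose that $\phi(R(U)(n))\ne0$, with $n$ minimal. Then $n>0$, and this space lies in $\Omega(\Ind U)=U$, which has degree $0$. This is impossible, so $\ker\phi=R(U)$. \epf

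\section{Functor $F$ and the converse of the fusion rule theorem}

The goal of this section is to detect a nonzero vector of $R(U)$ by an intertwining map. We first detect it by a four-point function, and then let two of the four points collide. Throughout, $V$ is simple.

A module $X$ is {\em $C_1$-cofinite} if the span $C_1(X)$ of the vectors $v_{-1}w$ with $\wt v>0$ has finite codimension.

\begin{de}
{\em An irreducible $V$-module $X$ is {\em paired} if it is $C_1$-cofinite and there are a $C_1$-cofinite irreducible module $\check X$ and a nonzero intertwining operator $\cY$ of type $\binom{V}{\check X\,X}$.}
\end{de}

Fix such $X$, $\check X$ and $\cY$. We use only the Jacobi identity for $\cY$, so we multiply it by a power of $x$ and assume $\cY(\check w,x)w\in V((x))$. We also fix:
\begin{itemize}
\item an $\N$-graded weak module $M$ and $p\in\N$ such that $M_{\le p}=\bigoplus_{i\le p}M(i)$ is finite-dimensional and generates $M$;
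\item $m_0\in M(n)$ with $n\le p+1$, and $\xi_0\in M(n)^*$ with $\xi_0(m_0)\ne0$.
\end{itemize}
Put $M'=\bigoplus_iM(i)^*$. We write $|\cdot|\in\N$ for the level of a homogeneous vector in $X$, $\check X$ or $M'$.

Let $\K=\C(y)$. We place $M,X,\check X,M'$ at the points $0,z,y,\infty$. For $g$ in $\K[t,t^{-1},(t-z)^{-1},(t-y)^{-1}]$ define
$$\rho(v,g)=v[g]_0+v[g]_z+v[g]_y-v[g]_\infty$$
on $\K\otimes M\otimes X\otimes\check X\otimes M'$, each term acting on its own factor. Here $v[g]_\infty\xi$ is the finite sum $\sum_kc_k\,\xi\circ v_k$, where $g=\sum_kc_kt^k$ at infinity.

\begin{lem}\label{lfour}
There are homogeneous $w_0\in X$ and $\check w_0\in\check X$ such that $\tau_0=m_0\otimes w_0\otimes\check w_0\otimes\xi_0$ is not in the sum of the images of the $\rho(v,g)$.
\end{lem}

\pf Embed $\K$ in $\C((x))$ by $y=z+x$, and define a $\K$-linear map by
$$\Psi(m\otimes w\otimes\check w\otimes\xi)=\langle\xi,Y(\cY(\check w,x)w,z)m\rangle\in\C((x)).$$
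The coefficients of $\cY$ span a nonzero submodule of $V$, so their span contains $\vac$. Hence $\Psi(\tau_0)\ne0$ for suitable $w_0$ and $\check w_0$.

It remains to show $\Psi\rho(v,g)=0$ for $g=t^a(t-z)^b(t-y)^c$. Expand $(t-y)^c=((t-z)-x)^c$ in powers of $x$, so that $g=\sum_{k\ge0}x^kg_k$ with $g_k\in\cA$. Then
\begin{equation}\label{jac1}
\cY(v[g]_y\check w,x)w+\cY(\check w,x)v[g]_zw=\sum_{k\ge0}x^k\,v[g_k]_z\cY(\check w,x)w.
\end{equation}
For $a=0$ this is a coefficient of the Jacobi identity for $\cY$. The general case follows by expanding $t^a$ in powers of $t-z$; only finitely many terms contribute to each power of $x$. The Jacobi identity on $M$ gives, for $u\in V$,
$$\langle\xi,Y(v[g_k]_zu,z)m\rangle
=\langle v[g_k]_\infty\xi,Y(u,z)m\rangle-\langle\xi,Y(u,z)v[g_k]_0m\rangle.$$
Each Laurent coefficient of $g$ at $0$ or $\infty$ is the sum over $k$ of the corresponding coefficients of $x^kg_k$. So substituting the last identity into (\ref{jac1}) gives $\Psi\rho(v,g)=0$. \epf

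Let $\Xi=\C\xi_0+\bigoplus_{i\le p}M(i)^*$, a finite-dimensional graded space. If $\deg_t g\le\wt v-2$, then $v[g]_\infty$ strictly lowers the level, so $\rho(v,g)$ preserves $\K\otimes M\otimes X\otimes\check X\otimes\Xi$. Let $Q$ be the quotient of this space by the images of these operators.

Put $\epsilon=y^{-1}$, and let $\cO\subset\K$ be the local ring at $\epsilon=0$. Let $\Lambda$ be the $\cO$-span of the vectors
$$[m,w,\check w,\xi]=y^{|\check w|-|\xi|}\,m\otimes w\otimes\check w\otimes\xi\qquad(\xi\in\Xi).$$

\begin{lem}\label{llattice}
{\rm (a)} If $g\in\cA$ and $\deg g\le\wt v-1-r$ with $r\ge1$, then $v[g]_y$ and $v[g]_\infty$ map $\Lambda$ into $\epsilon^r\Lambda$.

{\rm (b)} The image of $\Lambda$ in $Q$ is a finitely generated $\cO$-module.
\end{lem}

\pf Write $d=\wt v$.

(a) We have $v[g]_y=\sum_{i\ge0}g^{(i)}(y)v_i/i!$. The mode $v_i$ raises the level by $d-1-i$, and $g^{(i)}(y)\in\epsilon^ry^{d-1-i}\cO$. The operator $v[g]_\infty$ is a $\C$-linear combination of operators that lower the level by at least $r$. Both claims follow from the normalization of $[m,w,\check w,\xi]$.

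(b) Choose finite-dimensional graded complements $X^0$ of $C_1(X)$ and $\check X^0$ of $C_1(\check X)$. We show that the vectors $[m,w,\check w,\xi]$ with $m\in M_{\le p}$, $w\in X^0$ and $\check w\in\check X^0$ generate the image.

First, $M$ is spanned by $M_{\le p}$ and the vectors $v_km$ with $m\in M_{\le p}$ and $k\le d-2$. The relations $\rho(v,t^k)$ and part (a) therefore reduce us to $m\in M_{\le p}$. We now use induction on $|w|+|\check w|$.

Second, let $w=v_{-1}w_1$ with $d\ge1$, and take $g=t^{d-1}/(t-z)$. Then $v[g]_z$ is $z^{d-1}v_{-1}$ plus a $\C$-linear combination of the $v_i$ with $i\ge0$. The operator $v[g]_y$ involves only such $v_i$, and $v[g]_0$ preserves $M_{\le p}$. By (a), the relation $\rho(v,g)[m,w_1,\check w,\xi]$ expresses $[m,w,\check w,\xi]$ as an $\cO$-linear combination of vectors covered by the induction hypothesis.

Third, let $\check w=v_{-1}\check w_1$ with $d\ge1$, and take
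$$g=\frac{y\,t^{d-1}}{t-y}=-\frac{t^{d-1}}{1-\epsilon t}.$$
This function is regular at $0$ and $z$, its Taylor coefficients there lie in $\cO$, and $v[g]_0$ preserves $\cO\otimes M_{\le p}$. At the other two points,
$$v[g]_y=\sum_{i\ge-1}\binom{d-1}{i+1}y^{d-1-i}v_i,\qquad
v[g]_\infty\xi=\sum_{r\ge1}y^r\,\xi\circ v_{d-1-r}.$$
These powers of $y$ match the changes of level exactly. So $\rho(v,g)[m,w,\check w_1,\xi]$ is $[m,w,\check w,\xi]$ plus an $\cO$-linear combination of vectors covered by the induction hypothesis. \epf

\begin{prop}\label{pdetect}
Let $(M_1,M_2)$ be $(X,M)$ or $(M,X)$. There are a lower bounded module $W$ and an element of $\cI(W;M_1,M_2)$ that is nonzero on the tensor product of $m_0$ and $w_0$. If $V$ is of CFT type and strongly finitely generated, $W$ can be taken grading restricted.
\end{prop}

\pf By Proposition \ref{pH} and Lemma \ref{lbounded}, it suffices to show that $\dim\Omega(\cH)<\infty$ and that some $\lambda\in\Omega_N(\cH)$ is nonzero on the given tensor. Condition (\ref{OmH}) is unchanged by a translation of $t$. So, replacing $z$ by $-z$ if necessary, we may suppose that $M$ is at $0$ and $X$ is at $z$. We write $M$ as the first factor.

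The first two reductions in Lemma \ref{llattice}(b), with the factors $\check X$ and $\Xi$ omitted, give
$$M\otimes X=M_{\le p}\otimes X^0+\sum_{\deg g\le\wt v-2}v[g](M\otimes X).$$
Hence $\Omega(\cH)$ is finite-dimensional.

By Lemma \ref{lfour}, there is a $\K$-linear map $\Phi:Q\to\K$ with $\Phi(\tau_0)\ne0$. By Lemma \ref{llattice}(b), we may multiply $\Phi$ by a power of $\epsilon$ and assume $\Phi(\Lambda)\subset\cO$. Expand
$$\Phi([m,w,\check w_0,\xi_0])=\sum_{N\ge0}\lambda_N(m\otimes w)\,\epsilon^N,$$
and choose $N$ with $\lambda_N(m_0\otimes w_0)\ne0$. Let $g\in\cA$ with $\deg g\le\wt v-2-N$. Since $\Phi\rho(v,g)=0$, Lemma \ref{llattice}(a) gives
$$\Phi\bigl((v[g]_0+v[g]_z)[m,w,\check w_0,\xi_0]\bigr)\in\epsilon^{N+1}\cO.$$
The operators $v[g]_0$ and $v[g]_z$ do not involve $y$. Taking the coefficient of $\epsilon^N$ gives $\lambda_N\, v[g]=0$. So $\lambda_N\in\Omega_N(\cH)$. \epf

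Now we can prove the main theorem.

\begin{thm}\label{tmain}
Let $V$ be simple, and let $W_1,W_2$ be paired irreducible modules with lowest weight subspaces $U_1,U_2$. The following are equivalent:

{\rm (a)} $F(U_1)$ and $F(U_2)$ are irreducible.

{\rm (b)} The map (\ref{FZ}) is bijective for every weak module $W$.

{\rm (c)} The map (\ref{FZ}) is bijective for every lower bounded module $W$.

\noindent If $V$ is of CFT type and strongly finitely generated, it is enough in {\rm (c)} to take $W$ grading restricted. If only $W_2$ is paired, {\rm (c)} still implies that $F(U_1)$ is irreducible, and likewise with the indices exchanged.
\end{thm}

\pf That (a) implies (b) is Li's theorem (Lemma \ref{lcrit}), and (b) implies (c).

Suppose that $W_2$ is paired and $R(U_1)\ne0$. Let $n\ge1$ be minimal with $R(U_1)(n)\ne0$, and choose a nonzero $m_0$ in this space. Put $M=F(U_1)$, $p=n-1$ and $X=W_2$. The space $M_{\le p}$ generates $M$. It embeds in the sum of the first $n$ levels of $W_1$, so it is finite-dimensional.

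Proposition \ref{pdetect} gives a module $W$ of the required kind and an element of $\cI(W;F(U_1),W_2)$ that is nonzero on $R(U_1)\otimes W_2$. Its pullback to $F(U_1)\otimes F(U_2)$ does not factor through $W_1\otimes W_2$. By Lemma \ref{lcrit}, (c) fails. The same argument applies with the indices exchanged. \epf

If $V\cong V'$, the symmetries of intertwining operators [FHL] turn the vertex operator map of an irreducible module $X$ into a nonzero intertwining operator of type $\binom{V}{X'\,X}$. Hence:

\begin{coro}\label{cmain}
Let $V$ be simple and self-contragredient, and let $W_1,W_2$ be irreducible modules such that $W_1,W_1',W_2,W_2'$ are $C_1$-cofinite. Then (\ref{FZ}) is bijective for every lower bounded $W$ if and only if $W_1=F(U_1)$ and $W_2=F(U_2)$.
\end{coro}

\begin{rem}
{\em Proposition \ref{pdetect} also applies to modules generated at higher levels, such as those in [HY] and [H2]. Let $M$ be finitely generated and $\N$-graded with finite-dimensional levels, let $J\ne0$ be a graded submodule, and let $X$ be paired. Taking $p$ large, we find an intertwining map on $M\otimes X$ that does not descend to $(M/J)\otimes X$.}
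\end{rem}

\section{Fusion rules for $C_2$-cofinite vertex operator algebras}

In this section $V$ is $C_2$-cofinite and of CFT type. We first correct Frenkel and Zhu's formula, and then decide when it holds for all irreducible $W,W_1,W_2$.

Let $\cC$ be the category of grading restricted modules. These are exactly the finitely generated weak modules [Mc1, Proposition 2.11]. By the definition of the tensor product,
\begin{equation}\label{box}
\cI(W;M_1,M_2)\cong\Hom_V(M_1\boxtimes M_2,W')\qquad(W,M_1,M_2\in\cC).
\end{equation}
We need the following two results.

\begin{thm}\label{tknown}
{\rm (a) [Mc2, Theorem 4.5]} If $V$ is simple and self-contragredient, then $\cC$ is a factorizable finite ribbon category.

{\rm (b) [GR]} Every factorizable finite ribbon category over $\C$ has a simple projective object.
\end{thm}

In such a category $\boxtimes$ is exact in each variable, a product of nonzero objects is nonzero, and a product with a projective object is projective [EGNO, Chapter 4].

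Let $L_1,\dots,L_r$ be the irreducible modules, with lowest weights $h_i$ and lowest weight subspaces $U_i$. Put
$$d_{ia}=[F(U_i):L_a],\qquad
n_{ij}(W)=\dim\Hom_{A(V)\otimes A(V)}(U_i\otimes U_j,A(W)^*).$$
We have $d_{ii}=1$, and $d_{ia}\ne0$ with $a\ne i$ forces $h_a-h_i\in\Z_{>0}$. So the matrix $d$ has an integral inverse $\bar d$.

\begin{thm}\label{tformula}
Let $V$ be simple and self-contragredient, and let $W\in\cC$. If one of $W,L_i,L_j$ is projective, then
\begin{equation}\label{formula}
n_{ij}(W)=\sum_{a,b}d_{ia}d_{jb}\dim\cV^{W'}_{L_aL_b},\qquad
\dim\cV^{W'}_{L_iL_j}=\sum_{a,b}\bar d_{ia}\bar d_{jb}\,n_{ab}(W).
\end{equation}
In particular, if $P_k$ is the projective cover of $L_k'$, then for all $i,j,k$,
$$[L_i\boxtimes L_j:L_k]=\sum_{a,b}\bar d_{ia}\bar d_{jb}\,n_{ab}(P_k).$$
\end{thm}

\pf By (\ref{verma}) and (\ref{box}), $n_{ij}(W)=\dim\Hom_V(F(U_i)\boxtimes F(U_j),W')$. If $W$ is projective, then $W'$ is injective, so $\Hom_V(-\boxtimes-,W')$ is exact in each variable. This gives the first formula for all $i,j$, and the second follows by inversion.

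Suppose that $L_j$ is projective. Then $F(U_j)\to L_j$ splits. Since $U_j$ generates $F(U_j)$, we get $F(U_j)=L_j$ and $d_{jb}=\bar d_{jb}=\delta_{jb}$. The functor $-\boxtimes L_j$ takes short exact sequences to split ones, so $\Hom_V(-\boxtimes L_j,W')$ is exact. Both formulas follow as before. The case of $L_i$ is symmetric.

Finally, $P_k'$ is the injective hull of $L_k$, so $\dim\Hom_V(E,P_k')=[E:L_k]$ for every $E\in\cC$. \epf

Note that $d_{ia}=\dim\Hom_{A(V)}(U_i,\Omega(P_a'))$. So every term on the right of the last formula is computed over $A(V)$.

Now assume only that $L(1)V_{(1)}=0$. Proper ideals of $V$ meet $V_{(0)}$ trivially, so $V$ has a unique maximal ideal $I$. The quotient $\bar V=V/I$ is simple, and it is self-contragredient by [Li1].

\begin{thm}\label{tirr}
Let $V$ be $C_2$-cofinite and of CFT type, with $L(1)V_{(1)}=0$. Then (\ref{FZ}) is bijective for all irreducible $W,W_1,W_2$ if and only if both of the following hold:

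{\rm (i)} $I$ acts as zero on every irreducible $V$-module.

{\rm (ii)} The generalized Verma $\bar V$-module of every irreducible $A(\bar V)$-module is irreducible.
\end{thm}

\pf Suppose that $I$ acts nontrivially on an irreducible module $L$. The vertex operator map of $L$ gives an element of $\cI(L';V,L)$ that does not factor through $\bar V\otimes L$. Since $V$ is a quotient of $F(\C\vac)$, Lemma \ref{lcrit} shows that (\ref{FZ}) is not surjective for $(W,W_1,W_2)=(L',\bar V,L)$. So (i) is necessary.

If (i) holds, then $V$ and $\bar V$ have the same irreducible modules and the same maps (\ref{FZ}) among them. So we may assume $V=\bar V$. Then (ii) is sufficient by Lemma \ref{lcrit}.

If (ii) fails, then $d_{ia}\ne0$ for some $a\ne i$. By Theorem \ref{tknown}, some $L_j$ is projective. Choose $W$ so that $W'$ is an irreducible quotient of $L_a\boxtimes L_j$. Then (\ref{formula}) gives
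$$n_{ij}(W)\ge\dim\cV^{W'}_{L_iL_j}+\dim\cV^{W'}_{L_aL_j}>\dim\cV^{W'}_{L_iL_j},$$
so (\ref{FZ}) is not surjective. \epf

\begin{coro}
Let $V$ be simple, self-contragredient, $C_2$-cofinite and of CFT type. Suppose that $V$ is its only irreducible module of lowest weight $0$. Then (\ref{FZ}) is bijective for all irreducible $W,W_1,W_2$ if and only if $V$ is rational.
\end{coro}

\pf Rationality implies (ii). Conversely, assume (ii), and consider an extension $0\to L_a\to E\to L_i\to0$ with $h_a\ne h_i$. If $h_i-h_a\notin\Z_{>0}$, then $E_{[h_i]}\cong U_i$ lies in $\Omega(E)$, and $F(U_i)=L_i\to E$ is a splitting. Otherwise the same argument splits the contragredient sequence.

The unit of a finite tensor category over $\C$ has no nonsplit self-extension [EGNO, Theorem 4.4.1]. So $V$ is projective, and hence so is every object of $\cC$. Every weak module is a sum of objects of $\cC$, so $V$ is rational. \epf

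\begin{rem}
{\em Theorem \ref{tirr} covers cases in which Li's hypothesis fails. Let $V=V_{4\Z}\oplus V_{4\Z+2}$ be the square-zero extension of a lattice vertex operator algebra by one of its modules. An ideal of square zero kills every irreducible module, and $V_{4\Z}$ is rational. So (i) and (ii) hold, although $F(\C\vac)$ has the reducible quotient $V$.}
\end{rem}

\section{Spectral flow and a vanishing tensor product}

In this section we show that Corollary \ref{cmain} is false without cofiniteness.

Let $S$ be the $\beta\gamma$ vertex algebra, with $\gamma_0\beta=\vac$ and $\wt\beta=\wt\gamma=\frac12$. It is simple, of central charge $-1$. The vector $J=\beta_{-1}\gamma$ satisfies
$$J_0\beta=\beta,\qquad J_0\gamma=-\gamma,\qquad J_1J=-\vac,\qquad L(1)J=0.$$
We call the eigenvalue of $J_0$ the {\em charge}, and we call a vector {\em $J$-primary} if it is killed by $J_n$ for all $n>0$. The vector $\omega^c=\omega+\frac12J_{-1}J$ commutes with $J$ and gives Virasoro operators $L^c(n)$ of central charge $-2$.

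Let $B\subset S$ be the subalgebra of charges in $6\Z$. It is a $\Z$-graded vertex operator algebra of CFT type. For nonzero $b\in B$, the vacuum is a sum of vectors $v_nb$ with $v\in S$; projecting to $B$ shows that $B$ is simple. Since $B_{(1)}=\C J$, it is self-contragredient by [Li1].

For $s\in\frac16\Z$, Li's operator $\Delta(sJ,x)$ [Li2] turns a weak $B$-module $E$ into a weak $B$-module $E^s$ on the same space, with $(E^s)^{s'}=E^{s+s'}$. On $E^s$ we have
\begin{equation}\label{flow}
\begin{gathered}
J^s_n=J_n-s\delta_{n,0},\qquad L^s(n)=L(n)+sJ_n-\tfrac12s^2\delta_{n,0},\\
Y^s(a,x)=x^{sj}Y(a,x)\quad\mbox{for $J$-primary $a$ of charge }j.
\end{gathered}
\end{equation}
Since $\frac12\pm\frac13>0$, the module $B^{1/3}$ is an ordinary irreducible module with lowest weight subspace $U=\C\vac$.

We need one case of the Feigin--Fuchs formula for singular vectors ([FF]; see also [Lin]). Let $c=-2$ and $\eta_r=r(r-1)/2$. The Verma module of lowest weight $\eta_r$, $r\ge1$, has its first singular vector at level $r$. Let $K_r$ be the quotient by the submodule that this vector generates. Suppose that $A(K_r)$ has a one-dimensional quotient on which $[\omega]$ acts by $\eta_{r'}$ on the right and by $h$ on the left. Then $h$ is one of $\eta_{r'+r-1},\eta_{r'+r-3},\dots,\eta_{r'-r+1}$. For $r=7$ and $r'=2$ this says
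\begin{equation}\label{FF}
h\in\{28,15,10,6,3,1,0\}.
\end{equation}

\begin{lem}\label{lverma}
We have $F(U)=B^{1/3}$.
\end{lem}

\pf Put $e^+=\beta_{-1}^6\vac$ and $e^-=\gamma_{-1}^6\vac$. These vectors have weight $3$ and charge $\pm6$. They are primary for $J$, $L$ and $L^c$, with $L^c(0)$-weight $21=\eta_7$. Write $(q)_m=\prod_{i=1}^m(1-q^i)$. The $J$-primary vectors of charge $\pm6$ have graded dimension
$$q^3(q)_\infty\sum_{m\ge0}\frac{q^m}{(q)_m(q)_{m+6}}
=q^3\left(\frac1{(q)_\infty}-q^7+O(q^8)\right).$$
So the singular vector at level $7$ vanishes, and $e^\pm$ generates a quotient of $K_7$ under the $L^c(n)$.

Next, $e^+_5e^-=6!\,\vac$, and the commutator formula gives $L^c(2)e^+_3e^-=21\cdot6!\,\vac$. The space $B_{(2)}$ is spanned by $\omega^c$, $J_{-1}J$ and $J_{-2}\vac$, and $L^c(2)$ kills the last two. Hence the subalgebra generated by $J,e^+,e^-$ contains $\omega$.

Now let $E=F(U)^{-1/3}$, and let $u$ span $U$. By (\ref{flow}), $J_nu=L(n)u=0$ in $E$ for $n\ge0$, and all eigenvalues of $L(0)+\frac13J_0$ on $E$ are nonnegative. The vector $u_1=L(-1)u$ satisfies
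$$J_nu_1=0,\qquad L(n)u_1=L^c(n)u_1=\delta_{n,0}u_1\qquad(n\ge0).$$
Suppose that $Y(e^\pm,x)u_1\ne0$, with leading term $x^ku_2$. Then $u_2$ has weight $4+k$ and charge $\pm6$. So $4+k\pm2\ge0$, which gives $k\ge-6$.

The span of the coefficients of $Y(e^\pm,x)u_1$ is stable under $J_n$ and $L(n)$ for $n\ge0$. So the module that it generates under all $J_n$ and $L(n)$ has lowest weight space $\C u_2$. By the iterate formula, this module contains the coefficients of $Y(w,x)u_1$ for every $L^c$-descendant $w$ of $e^\pm$. Taking the component along $u_2$ gives, as in [FZ], a one-dimensional quotient of $A(K_7)$. On it $[\omega^c]$ acts by $1=\eta_2$ on the right, and on the left by the $L^c(0)$-weight $22+k$ of $u_2$. As $22+k\ge16$, (\ref{FF}) forces $k=6$.

Thus the nonnegative modes of $J$, $e^+$ and $e^-$ kill $u_1$. The vectors of $B$ whose nonnegative modes kill $u_1$ form a subalgebra, so $\omega$ is one of them, and $u_1=L(0)u_1=0$. A vector killed by $L(-1)$ generates a quotient of the adjoint module [Li1]. Hence $E\cong B$. \epf

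Let $L(1,0)$ be the Virasoro vertex operator algebra of central charge $1$. The reducible Verma module $M(1,0)$ is a module for it.

\begin{thm}\label{texample}
Let $V=B\otimes L(1,0)$ and $W_1=W_2=B^{1/3}\otimes L(1,0)$. Then $V$ is simple, self-contragredient and of CFT type, and $W_1$ is an irreducible module for which $F(U_1)$ is reducible. Nevertheless (\ref{FZ}) is bijective for every lower bounded $W$. In fact both of its sides are zero.
\end{thm}

\pf The properties of $V$ and $W_1$ pass from the two tensor factors [FHL]. The module $F(U_1)$ has the reducible quotient $B^{1/3}\otimes M(1,0)$.

Let $u$ span $U_1=U_2$. By Lemma \ref{lverma}, $u$ generates a copy of $B^{1/3}$ in $F(U_1)$ under $B$. So for $n\ge0$ and for $J$-primary $a\in B$ of charge $j$,
\begin{equation}\label{poles}
a_{n-j/3}u=0,\qquad J_nu=-\tfrac13\delta_{n,0}u.
\end{equation}
Suppose that $\psi\in\cI(W;F(U_1),F(U_2))$ is nonzero. Then $\alpha=\psi(u\otimes u)\in W^*$ is nonzero. Since $W$ is lower bounded, there is an $h$ such that $\alpha_0=\alpha|_{W_{[h]}}$ is nonzero and $\alpha$ vanishes on $W_{[h-i]}$ for all $i\ge1$. We regard $\alpha_0$ as a vector of $W'$.

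By (\ref{poles}), for $n\ge0$,
$$a[t^{n-j/3}(t-z)^{-j/3}]\alpha=0,\qquad
J[t^n]\alpha=-\tfrac13(z^n+\delta_{n,0})\alpha.$$
Apply (\ref{ward}) and take the components of lowest weight in $h+\Z$. This gives
$$a_{n-2j/3}\alpha_0=0,\qquad J_n\alpha_0=-\tfrac23\delta_{n,0}\alpha_0\qquad(n\ge0).$$
The algebra $B$ is generated by $J$ and its $J$-primary vectors. So by (\ref{flow}), $\alpha_0$ is killed by all nonnegative modes of $B$ in $(W')^{-2/3}$. There $v\mapsto v_{-1}\alpha_0$ is a $B$-module map, and it is injective because $B$ is simple.

Take $a=\gamma_{-1}^{6m}\vac$, which has weight $3m$ and charge $-6m$. By (\ref{flow}), $a_{4m-1}\alpha_0\ne0$ in $W'$. This vector has weight $h-m$, and $m\ge1$ is arbitrary. That contradicts the lower boundedness of $W$. So $\cI(W;F(U_1),F(U_2))=0$, and the theorem follows from (\ref{verma}). \epf

\begin{rem}
{\em Two questions are left open. (1) Does (b) imply (a) in Theorem \ref{tmain} for arbitrary irreducible $W_1$ and $W_2$? Theorem \ref{texample} does not decide this, since it concerns only lower bounded $W$. (2) Does the criterion of Theorem \ref{tirr} remain necessary without $C_2$-cofiniteness?}
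\end{rem}

\end{document}
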